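\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\nabla\cdot}

\begin{document}
\title{Liouville Theorems and Classification of Entire Solutions in Second Order Focusing Mean-field Games Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study all entire solutions of the scale invariant Mean-field Games system with Hamiltonian $|\xi|^\gamma/\gamma$ and coupling $-m^\alpha$, assuming no symmetry, minimality or finite mass. For $N\le4$ and $1<\gamma\le3$, and also whenever $N<\gamma'+1$, we prove that a nontrivial solution exists if and only if $\alpha$ is at least the Sobolev exponent $\gamma'/(N-\gamma')_+$. At this exponent, for $N\le4$ and $\gamma<2$, every nontrivial solution is an explicit bubble. The same holds for $2\le\gamma\le3$ if the density is bounded or has finite energy. In every dimension $N\ge3$ and for $3/2\le\gamma\le4$, we prove nonexistence for $\alpha<\gamma'/(N+\gamma-4)$. As a consequence, equilibria satisfy universal pointwise bounds which involve neither their mass nor their energy. The main tool is a divergence identity that controls the stationary current of the Fokker-Planck equation.
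\end{abstract}

\section{Introduction}
Mean-field Games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, describe Nash equilibria of large populations of identical agents. In the ergodic model, an agent controls the diffusion $dX_t=-v_t\,dt+\sqrt2\,dB_t$ and minimizes the long time average of the cost
\[
\frac1{\gamma'}|v_t|^{\gamma'}+V(X_t)-m^\alpha(X_t),\qquad \gamma>1,\quad\gamma'=\frac{\gamma}{\gamma-1},\quad\alpha>0.
\]
Here $V$ is a potential and $m$ is the population density. The last term rewards aggregation, and the game is called focusing. Equilibria solve
\begin{equation}\label{mfgV}
\begin{cases}
-\Delta u+\frac1\gamma|\nabla u|^\gamma+\lambda=V(x)-m^\alpha,\\
\Delta m+\dv(m|\nabla u|^{\gamma-2}\nabla u)=0,
\end{cases}
\end{equation}
where $u$ is the value function and $\lambda\in\R$. Two exponents govern this system in $\R^N$: the mass critical exponent $\gamma'/N$ and the Sobolev exponent
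\[
\alpha_S:=\frac{\gamma'}{N-\gamma'}\ \text{ if }\gamma'<N,\qquad \alpha_S:=+\infty\ \text{ if }\gamma'\ge N.
\]

Cirant \cite{C16} identified both exponents. He constructed solutions on the torus and, for $\alpha>\alpha_S$, excluded potential-free solutions in $\R^N$ under integrability and growth conditions. Ground states and their concentration were studied in \cite{CC} below the mass critical exponent and in \cite{CKWZ} at that exponent. Kong, Wei and Zeng \cite{KWZ} treated two populations when $\gamma'>N$ and showed that the blow-up profiles solve the potential-free system for one population. Above the mass critical exponent, local minimizers were found in \cite{CCV}, mountain-pass solutions in \cite{KTZ}, and radial solutions for mixed couplings in \cite{LLWW}.

These works concern solutions whose energy is controlled by their construction. An arbitrary Nash equilibrium comes with no such control. To estimate it, one has to understand all solutions of the scale invariant system
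\begin{equation}\label{mfg}
\begin{cases}
-\Delta u+\frac1\gamma|\nabla u|^\gamma=-m^\alpha,&x\in\R^N,\\
\Delta m+\dv(m|\nabla u|^{\gamma-2}\nabla u)=0,&x\in\R^N,
\end{cases}
\end{equation}
with no condition at infinity. This is the objective of the present paper. For the Lane-Emden equation the corresponding results are the theorems of Gidas and Spruck \cite{GS} and of Caffarelli, Gidas and Spruck \cite{CGS}. For the $p$-Laplacian, the Liouville theorem is due to Serrin and Zou \cite{SZ}. Critical solutions were classified without energy assumptions by Ou \cite{Ou} for $p>(N+1)/3$, and recently by Zhang \cite{Zh} for all $1<p<N$.

The obstacle to using these scalar results is the vector field
\begin{equation}\label{defj}
j:=\nabla\log m+|\nabla u|^{\gamma-2}\nabla u .
\end{equation}
Up to sign, $mj$ is the stationary current of the agents. If $j=0$, as for radial solutions, then $m^{1/\gamma'}$ solves a $\gamma'$-Laplace equation \cite{C15}. In general the Fokker-Planck equation only says that $\dv(mj)=0$, so the agents may circulate. When $\gamma=2$, the functions $e^{-u/2}$ and $me^{u/2}$ solve a semilinear system of the type studied in \cite{QS}, and we claim no novelty in that case. When $\gamma\ne2$ and $\gamma'<N$, we are not aware of an earlier Liouville theorem for \eqref{mfg} without integrability or symmetry assumptions, nor of a classification of its critical solutions outside the radial class.

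Throughout, a \emph{solution} is a pair with $u\in C^2$ and $0\le m\in W^{1,2}_{\rm loc}$, the second equation being understood weakly. It is \emph{nontrivial} if $m\not\equiv0$.

\subsection{Main Results}
\begin{theorem}\label{thm1}
Assume that one of the following conditions holds:
\begin{itemize}
\item[(i).] $N\le4$ and $1<\gamma\le3$;
\item[(ii).] $N<\gamma'+1$.
\end{itemize}
Then \eqref{mfg} has a nontrivial solution if and only if $\alpha\ge\alpha_S$.
\end{theorem}

Theorem \ref{thm1} gives the exact threshold for every $\gamma>1$ in the plane, and for every subquadratic Hamiltonian in dimensions three and four. In arbitrary dimension we obtain

\begin{theorem}\label{thm2}
Let $N\ge3$ and $\frac32\le\gamma\le4$. If
\begin{equation}\label{range}
0<\alpha<\frac{\gamma'}{N+\gamma-4},
\end{equation}
then \eqref{mfg} has no nontrivial solution.
\end{theorem}

\begin{remark}
The bound in \eqref{range} is the Sobolev exponent of dimension $N+\frac{(\gamma-2)^2}{\gamma-1}$. Thus at most half a dimension is lost when $\frac32\le\gamma\le3$. For $\gamma<4$ the range contains the mass critical exponent.
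\end{remark}

We next describe the solutions at the threshold.

\begin{theorem}\label{thm3}
Let $\gamma'<N$ and $\alpha=\alpha_S$. Assume that either $N\le4$ and $\gamma\le3$, or $N\in\{5,6\}$ and $\gamma'\ge N/2$. Let $(u,m)$ be a nontrivial solution of \eqref{mfg}. If $N\ge3\gamma'-2$, assume also that $m\in L^\infty(\R^N)$ or $m\in L^{1+\alpha}(\R^N)$. Then there are $a>0$ and $x_0\in\R^N$ such that
\begin{equation}\label{bubble}
m=\bigg(\frac1{Na}+\frac{a^{\gamma-1}|x-x_0|^\gamma}{\gamma(N-\gamma')}\bigg)^{-(N-\gamma')},\qquad
\nabla u=a\,m^{\frac{\gamma'-1}{N-\gamma'}}(x-x_0).
\end{equation}
\end{theorem}

The additional assumption on $m$ is never needed if $\gamma<2$ or $N=2$. Theorem \ref{thm3} shows that the critical equilibrium carries no current, and that it is unique up to translations, scaling and adding a constant to $u$. Finally, the Liouville theorems yield estimates for all equilibria.

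\begin{theorem}\label{thm4}
Assume either the conditions of Theorem \ref{thm1} with $\alpha<\alpha_S$, or those of Theorem \ref{thm2}. There is $C=C(N,\gamma,\alpha)$ such that every solution of \eqref{mfgV} in an open set $\Omega\subset\R^N$ satisfies
\begin{equation}\label{univ}
m^\alpha(x)+|\nabla u(x)|^\gamma\le C\Big(\operatorname{dist}(x,\partial\Omega)^{-\gamma'}+\|V-\lambda\|_{L^\infty(\Omega)}\Big),\qquad x\in\Omega .
\end{equation}
The first term on the right is absent if $\Omega=\R^N$.
\end{theorem}

In particular, for a locally bounded potential, equilibria can blow up at an interior point only if $|\lambda|\to\infty$, and then $m=O(|\lambda|^{1/\alpha})$ locally. This is the rate found for ground states in \cite{CKWZ,KWZ}.

Our proofs use vector fields with nonnegative divergence, a method going back to Obata \cite{Ob} and developed in \cite{GS,SZ}. Weighting such a field by a power of a $P$-function is an idea we take from \cite{Ou}. For \eqref{mfg}, the natural field leaves a term linear in $j$, which has no sign. The new step is to add a multiple of $j$ whose coefficient solves a linear ODE. This cancels the linear term and leaves a quadratic form in $j$ and the Hessian of $u$, which we prove to be positive definite. Case (ii) of Theorem \ref{thm1} instead uses the Pohozaev identity of \cite{C16} on well chosen spheres, with a feedback argument in the spirit of Souplet \cite{So}. Theorem \ref{thm4} follows by the rescaling method of \cite{PQS}.

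The paper is organized as follows. Section \ref{sec2} collects local estimates and pointwise identities. Theorems \ref{thm1} and \ref{thm2} are proved in Section \ref{sec3}, Theorem \ref{thm3} in Section \ref{sec4}, and Theorem \ref{thm4} in Section \ref{sec5}. The ODE is analyzed in Appendix \ref{app}.

\section{Preliminary Results}\label{sec2}
We write $p:=\gamma'$ and
\[
H:=\tfrac1\gamma|\nabla u|^\gamma,\qquad b:=|\nabla u|^{\gamma-2}\nabla u,\qquad f:=m^\alpha,
\]
so that the first equation of \eqref{mfg} reads $\Delta u=H+f$. The system is invariant under
\begin{equation}\label{scale}
(u,m)\mapsto\big(r^{p-2}u(x_0+rx),\ r^{p/\alpha}m(x_0+rx)\big).
\end{equation}
By $\zeta$ we denote a cut-off function with $0\le\zeta\le1$, $\zeta=1$ in $B_R$, $\zeta=0$ outside $B_{2R}$ and $|\nabla\zeta|\le2/R$.

\subsection{Hamilton-Jacobi Equations}
\begin{lemma}[Lions \cite{Li}]\label{lions}
For every $\gamma>1$, any $C^2$ solution of $\Delta u=\frac1\gamma|\nabla u|^\gamma$ in $\R^N$ is constant.
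\end{lemma}

We shall repeatedly use the following test function argument.

\begin{lemma}\label{test}
Let $X$ be a continuous vector field on $\R^N$ with distributional divergence $0\le G\in L^1_{\rm loc}$. Suppose $|X|\le C_0G^{1-1/s}$ a.e.\ for some $s>1$. Then $\int_{B_R(x)}G\le CR^{N-s}$ for all $x$ and $R$. If $s\ge N$, then $G=0$.
\end{lemma}
\begin{proof}
We may take $x=0$. Integration by parts and H\"older's inequality give
\[
\int\zeta^sG\le CR^{\frac Ns-1}\Big(\int_{B_{2R}\setminus B_R}\zeta^sG\Big)^{1-\frac1s}.
\]
This proves the estimate and settles the case $s>N$. If $s=N$, then $G\in L^1$, so the right side tends to zero as $R\to\infty$.
\end{proof}

Taking $X=\nabla u$ and $s=p$, we see that \eqref{mfg} has no nontrivial solution if $p\ge N$, and that in all cases
\begin{equation}\label{morrey}
\int_{B_R(x)}(H+f)\le CR^{N-p}.
\end{equation}
Until the end of Section \ref{sec4} we therefore assume $p<N$. In particular $N\ge2$.

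\subsection{Fokker-Planck Equations}
We recall some consequences of linear theory \cite{GT}. Since $b$ is locally H\"older continuous, so is $\nabla m$. By Harnack's inequality, a nontrivial solution of \eqref{mfg} has $m>0$, and then $u\in C^3$ by Schauder theory. Moreover, if $\Delta u\le2^pr^{-p}$ in $B_r(x)$, these estimates and \eqref{scale} give
\begin{equation}\label{local}
|\nabla m|\le Cm/r,\qquad |D^2u|\le Cr^{-p}\qquad\text{in }B_{r/2}(x).
\end{equation}
They also give the following compactness property. Consider solutions of \eqref{mfgV} on balls exhausting $\R^N$, with $u(0)=0$, with $H+f$ uniformly bounded, and with $V-\lambda\to0$ uniformly. Then a subsequence converges in $C^1_{\rm loc}$ to a solution of \eqref{mfg}.

The next lemma attaches a natural length scale to each point.

\begin{lemma}\label{rho}
Let $(u,m)$ be a nontrivial solution of \eqref{mfg}. There is a $\frac12$-Lipschitz function $\rho:\R^N\to(0,\infty)$ such that
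\begin{itemize}
\item[(i).] $H+f+|D^2u|\le C\rho^{-p}$ and $|j|\le C/\rho$;
\item[(ii).] for every $x$ there is $\hat x$ with $\rho(\hat x)\le\rho(x)$, $|x-\hat x|\le C\rho(x)$ and $f\ge c\rho(\hat x)^{-p}$ in $B_{\rho(\hat x)/2}(\hat x)$.
\end{itemize}
Moreover, \eqref{mfg} has a nontrivial solution for which $H+f$ is bounded.
\end{lemma}
\begin{proof}
For $0<\varepsilon\le\frac12$ define the $\varepsilon$-Lipschitz function
\[
\rho_\varepsilon(x):=\min_{z\in\R^N}\big\{(\Delta u(z))^{-1/p}+\varepsilon|x-z|\big\}.
\]
Clearly $\Delta u\le\rho_\varepsilon^{-p}$. If $\hat x$ is a minimum point, then
\[
r:=\rho_\varepsilon(\hat x)=(\Delta u(\hat x))^{-1/p}=\rho_\varepsilon(x)-\varepsilon|x-\hat x|.
\]
Rescale by \eqref{scale} around $\hat x$. The resulting solution $(\tilde u,\tilde m)$ has $\Delta\tilde u(0)=1$ and $\Delta\tilde u\le2^p$ in $B_{1/(2\varepsilon)}$.

Along any sequence $\varepsilon\to0$, with any choice of points $x$, these solutions subconverge to a solution of \eqref{mfg} with $H+f\le2^p$ and $(H+f)(0)=1$. By Lemma \ref{lions} the limit is nontrivial, so its density is positive. This proves the last assertion. It also shows that there are $\varepsilon_0,c_0>0$ such that $\tilde m(0)\ge c_0$ for all $x$ when $\varepsilon=\varepsilon_0$. With $\rho:=\rho_{\varepsilon_0}$, (i) and (ii) now follow from \eqref{local}.
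\end{proof}

\subsection{Pointwise Identities}
Let $n$ be the real dimension in which $\alpha$ is the Sobolev exponent, and set
\begin{equation}\label{const}
n:=p+\frac p\alpha,\quad T:=p-1,\quad M:=n-1,\quad\kappa:=\frac\alpha p,\quad\theta:=\frac\alpha\gamma,\quad\ell:=\frac1\theta .
\end{equation}
Thus $\alpha<\alpha_S$ means $n>N$. We shall use the relations
\[
\gamma T=p,\quad\theta=\kappa T,\quad n=T\ell+p,\quad M=T(\ell+1),\quad n\kappa=1+\alpha,\quad M\kappa=1+\theta .
\]
For a nontrivial solution of \eqref{mfg} define
\[
F:=\frac f{1+\alpha},\qquad P:=H+F,\qquad\sigma:=\kappa F-\theta H .
\]
Since $\Delta u>0$, the set $\{\nabla u=0\}$ has measure zero. Outside this set, let
\[
e:=\frac{\nabla u}{|\nabla u|},\qquad E:=D^2u\,e-\sigma e,\qquad w:=|\nabla u|\,j,
\]
and write $E_1=E\cdot e$, $E'=E-E_1e$, $w_1=w\cdot e$. Let $S^\circ$ be the trace-free part of the restriction of $D^2u$ to $e^\perp$. The quantities $E$, $w$ and $S^\circ$ vanish on the bubbles \eqref{bubble}. Note that $|\nabla u|E=D^2u\nabla u-\sigma\nabla u$ is a $C^1$ field on all of $\R^N$.

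\begin{lemma}\label{ident}
Almost everywhere in $\R^N$ we have
\begin{gather}
|\nabla u|\nabla\log m=w-\gamma He,\qquad\nabla|\nabla u|=E+\sigma e,\label{i1}\\
|\nabla u|\nabla P=\gamma HE+\alpha Fw-\alpha HPe,\label{i2}\\
\dv(|\nabla u|E)=Q_0+\gamma(1-\theta)HE_1+M\kappa\alpha Fw_1,\label{i3}
\end{gather}
where
\[
Q_0:=\frac nME_1^2+2|E'|^2+\mathcal R,\qquad
\mathcal R:=|S^\circ|^2+\Big(\frac1{N-1}-\frac1M\Big)(M\kappa P-E_1)^2 .
\]
Moreover, for every $\chi\in C^1(\R^N)$, in the sense of distributions,
\begin{equation}\label{i4}
\dv(\chi j)=j\cdot(\nabla\chi-\chi\nabla\log m).
\end{equation}
\end{lemma}
\begin{proof}
Formulas \eqref{i1} restate the definitions, and \eqref{i4} follows from $\dv(mj)=0$. Observe that
\[
\sigma-\alpha F=-\theta P,\qquad\Delta u-\sigma=M\kappa P,\qquad\kappa P-\sigma=\alpha H .
\]
The first relation and \eqref{i1} give \eqref{i2}. The second gives
\[
\dv(|\nabla u|E)=|D^2u|^2-\sigma\Delta u+M\kappa\,\nabla u\cdot\nabla P .
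\]
Splitting the Hessian along $e$ and $e^\perp$, we find
\[
|D^2u|^2=(\sigma+E_1)^2+2|E'|^2+\frac1M(M\kappa P-E_1)^2+\mathcal R .
\]
Hence $|D^2u|^2-\sigma\Delta u=Q_0-2\alpha HE_1+M\kappa\alpha HP$. Inserting \eqref{i2} and using $M\kappa\gamma-2\alpha=\gamma(1-\theta)$, we obtain \eqref{i3}.
\end{proof}

\section{Nonexistence of Entire Solutions with $\alpha<\alpha_S$}\label{sec3}
We first construct a vector field which vanishes on the bubbles. Call the pair $(p,n)$ \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(A1).] $2\le p<n\le\min\{2p,6\}$;
\item[(A2).] $\frac32\le p<2\le n\le p+\gamma$.
\end{itemize}
Set $L:=p\ell^2+T\ell$ and $\Lambda:=\gamma(\ell+p-2)=\frac\gamma T[(p-2)^2+n-2]>0$. Consider the ODE
\begin{equation}\label{ode}
\gamma y(1+y)\Phi'=(2y+2-p)\Phi+\Lambda y,\qquad y>0,
\end{equation}
and the functions
\begin{equation}\label{ABC}
\mathcal A:=ny+L,\qquad\mathcal B:=M\Phi-(M-\ell+1)y,\qquad\mathcal C:=py+(y-T)\Phi .
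\end{equation}
The following result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop}
If $(p,n)$ is admissible, then \eqref{ode} has a solution $\Phi$ such that
\begin{itemize}
\item[(i).] $\gamma p\,\mathcal B^2\le4\vartheta\mathcal A\mathcal C$ on $(0,\infty)$ for some $\vartheta\in(0,1)$;
\item[(ii).] $\mathcal C\ge c\big[y^2(1+y)^{-1}+(1+y)^{1-2/\gamma}\Phi^2\big]$ for some $c>0$;
\item[(iii).] $\xi\mapsto|\xi|^2\Phi(|\xi|^{-\gamma})$ extends to a $C^1$ function on $\R^N$.
\end{itemize}
\end{proposition}

\begin{lemma}\label{exact}
Let $(p,n)$ be admissible, $n\ge N$, and let $(u,m)$ be a nontrivial solution of \eqref{mfg}. With $y:=F/H$ and $\Psi:=M\alpha\Phi/\Lambda$, define
\[
X:=P^{\ell-1}\big(|\nabla u|E+\Psi(y)|\nabla u|^2j\big).
\]
Then $X$ is continuous and $\dv X=G:=P^{\ell-1}Q\in L^1_{\rm loc}$, where
\begin{equation}\label{Qlow}
Q\ge c\Big(|E|^2+\frac{\mathcal C(y)}{1+y}|w|^2\Big)+\mathcal R .
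\end{equation}
Moreover, with $q:=\ell+1-\frac2p=\frac{n+\ell-2}p>0$,
\begin{equation}\label{Xbound}
|X|^2\le CP^qG,\qquad H|E|+F|w|\le CP\sqrt Q .
\end{equation}
If $n>N$, no such solution exists.
\end{lemma}
\begin{proof}
By Proposition \ref{prop}(iii), $\Psi(y)|\nabla u|^2$ extends to a $C^1$ function on $\R^N$. So $X$ is continuous, and by \eqref{i4} its divergence is a continuous function. It suffices to compute it where $\nabla u\ne0$.

Put $\mu=\ell-1$ and $\tau=H/P=1/(1+y)$. Since $\gamma(1-\theta)=\mu\alpha$, the weight $P^\mu$ removes the term $HE_1$ from \eqref{i3}. Indeed, by \eqref{i2},
\begin{equation}\label{d1}
P^{-\mu}\dv(P^\mu|\nabla u|E)=Q_0+\mu\gamma\tau|E|^2+\mu\alpha(1-\tau)E\cdot w+M\alpha y\,\kappa Hw_1 .
\end{equation}
From \eqref{i1} we have $|\nabla u|\nabla\log y=\alpha w-\gamma E-\gamma\kappa Pe$. Thus \eqref{i1}, \eqref{i2} and \eqref{i4} give
\begin{align}
P^{-\mu}\dv(P^\mu\Psi|\nabla u|^2j)={}&\big[(2+\mu\gamma\tau)\Psi-\gamma y\Psi'\big]E\cdot w\nonumber\\
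&+\big[(\mu\alpha(1-\tau)-1)\Psi+\alpha y\Psi'\big]|w|^2\nonumber\\
&+\big[(2y+2-p)\Psi-\gamma y(1+y)\Psi'\big]\kappa Hw_1 .\label{d2}
\end{align}
By \eqref{ode}, the last bracket equals $-M\alpha y$. The terms $Hw_1$ therefore cancel in the sum of \eqref{d1} and \eqref{d2}.

Now substitute $\gamma y\Psi'=(2-p\tau)\Psi+M\alpha(1-\tau)$, and use $\Lambda=p+\gamma\mu$ and $L=n+M\gamma\mu$. In the sum, the coefficient of $E\cdot w$ is $\alpha\tau\mathcal B$ and that of $|w|^2$ is $M\alpha^2\tau\mathcal C/(\gamma p)$. Also $\frac nM+\mu\gamma\tau=\tau\mathcal A/M$. With $\tilde w=M\alpha w$ we arrive at the identity
\begin{equation}\label{key}
Q=\frac\tau M\Big(\mathcal A|E|^2+\mathcal B\,E\cdot\tilde w+\frac{\mathcal C}{\gamma p}|\tilde w|^2\Big)+\Big(2-\frac nM\Big)|E'|^2+\mathcal R .
\end{equation}
The last two terms are nonnegative because $n\ge N\ge2$. Hence Proposition \ref{prop}(i) gives \eqref{Qlow}. Since $|\nabla u|^2=(\gamma\tau P)^{2/\gamma}$ and $F=\tau yP$, Proposition \ref{prop}(ii) gives \eqref{Xbound}.

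Suppose $n>N$. Then \eqref{Qlow} controls both $E_1^2$ and $(M\kappa P-E_1)^2$, so $G\ge cP^{\ell+1}>0$. By \eqref{Xbound}, $|X|\le CG^{1-1/s}$ with $s=p(\ell+1)=n+\ell>N$. This contradicts Lemma \ref{test}.
\end{proof}

For small $\alpha$ the pair $(p,n)$ is not admissible. In that range we use an explicit field, at the price of a small loss in the dimension.

\begin{lemma}\label{small}
Let $N\ge3$, $\frac43\le p\le3$, $\alpha\le1$ and $n>N+p+\gamma-4$. Then \eqref{mfg} has no nontrivial solution.
\end{lemma}
\begin{proof}
Define
\[
\delta:=n-N,\quad d:=\frac{(p-2)^2}{2p},\quad k:=1-\frac2\gamma(\theta-\kappa d),\quad\beta:=p-2-(2+\gamma)d .
\]
The assumptions give $\delta>p+\gamma-4=2\gamma d$ and $d\le\frac16<T$. Consequently
\[
0<1-k\le\frac{2\theta}\gamma=\frac{2\alpha}{\gamma^2}\le\frac89,\qquad k+2\theta-1>0 .
\]
A direct computation shows that $p(k+\alpha-1)=2\kappa(1-d)$. Since $\gamma n\ge2\gamma p\ge8$, we also have
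\begin{equation}\label{omega}
0<\omega:=\theta+\frac{1-k}n+(k+\alpha)\theta d\le\theta\Big(1+\frac14+\frac13\Big)\le2\theta .
\end{equation}

Suppose $(u,m)$ is a nontrivial solution. With $B:=\omega p^{1-2/p}$, let
\[
X:=m^k\Big(|\nabla u|E-\frac k2|\nabla u|^2j+\kappa d\,(Tf-H)\nabla u+\frac{B}{k+2\theta-1}f^{2/\gamma}j\Big).
\]
By Lemma \ref{ident}, the four terms contribute to $m^{-k}\dv X$, respectively,
\begin{align*}
&Q_0+\gamma(1-k-\theta)HE_1+kE\cdot w+\tfrac{M\alpha}nfw_1,\\
&-kE\cdot w-k\sigma w_1+\tfrac{k(1-k)}2\big(|w|^2-\gamma Hw_1\big),\\
&\kappa d\big[(Tf-H)(H+f)+\big((k+\alpha)Tf-kH\big)(w_1-\gamma H)-\gamma H(E_1+\sigma)\big],\\
&Bf^{2/\gamma}j\cdot(j-b).
\end{align*}
The terms $E\cdot w$ cancel, and so do the terms $Hw_1$ by the choice of $k$. Therefore
\begin{align}
m^{-k}\dv X={}&Q_0+\kappa\beta HE_1+\frac{k(1-k)}2|w|^2+J+\frac{\kappa d}T(H-Tf)^2\nonumber\\
&-\kappa^2d\big[(p-2-2d)H^2+\big(\gamma+2(1-d)(1+\alpha)\big)FH\big],\label{sum}
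\end{align}
where $J:=\omega f\,\nabla u\cdot j+Bf^{2/\gamma}j\cdot(j-b)$.

We first estimate $J$. Put $t=H/(Tf)$, so that $|\nabla u|=(pft)^{1/\gamma}$ and $|b|=(pft)^{1/p}$. Completing the square, we find a vector $j_0$ with
\[
J=Bf^{2/\gamma}\big(|j-j_0|^2-|j_0|^2\big),\qquad Bf^{2/\gamma}|j_0|^2=\frac{\omega p}4f^2\big(t^{1/\gamma}-t^{1/p}\big)^2 .
\]
The inequality $|\sinh(az)|\le|a||\sinh z|$ for $|a|\le1$ gives $|t^{1/\gamma}-t^{1/p}|\le|1-\frac2p||t-1|$. Hence, by \eqref{omega},
\begin{equation}\label{j0}
Bf^{2/\gamma}|j_0|^2\le\frac{\omega d}{2T^2}(H-Tf)^2\le\frac{\kappa d}T(H-Tf)^2 .
\end{equation}

Next, with $\tilde E:=E_1-\delta\kappa P/N$ we can write
\[
Q_0=\frac N{N-1}\tilde E^2+\frac{n\delta}N\kappa^2P^2+2|E'|^2+|S^\circ|^2 .
\]
We insert this in \eqref{sum} and use \eqref{j0}, $H\le P$ and $\kappa\beta H\tilde E\ge-\tilde E^2-\frac14\kappa^2\beta^2H^2$. This gives
\begin{equation}\label{low2}
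m^{-k}\dv X\ge\frac{\tilde E^2}{N-1}+2|E'|^2+\frac{k(1-k)}2|w|^2+Bf^{2/\gamma}|j-j_0|^2+\kappa^2I,
\end{equation}
where $I:=c_0\delta P^2-c_1FH-c_2H^2$ and
\[
c_0:=\frac{n+\min\{\beta,0\}}N,\qquad c_1:=(\gamma+4)d,\qquad c_2:=\frac{\beta^2}4+(p-2)d .
\]

If $2\le p\le3$, then $0\le\beta\le p-2$. Thus $c_0\ge1$, $c_1\le4\gamma d$ and $c_2\le(\frac32p-2)d\le2\gamma d$. If $\frac43\le p<2$, then $\delta+\beta\ge p-2\ge-\frac23$, so $c_0\ge\frac34$. In this case $c_1\le3\gamma d$, and
\[
|\beta|=(2-p)\Big(1+\frac{(\gamma+2)(\gamma-2)}{2\gamma}\Big)\le\frac{2-p}T,\qquad c_2\le\frac{2\gamma d}{4T}\le\frac32\gamma d .
\]
Since $P^2\ge H^2+2FH$, in both cases $I\ge\frac34(\delta-2\gamma d)P^2$.

Together with \eqref{j0} and \eqref{low2}, this shows
\[
G:=\dv X\ge c\,m^k\big(P^2+|E|^2+|w|^2+f^{2/\gamma}|j|^2\big)>0 .
\]
It follows that $|X|^2\le Cm^kP^{2/\gamma}G$. Let $s:=p(2+k/\alpha)$. Since $m^\alpha\le CP$, we have $m^kP^{2/\gamma}\le C(m^kP^2)^{1-2/s}$, and so $|X|\le CG^{1-1/s}$. Finally, $s>n>N$ because $k+\alpha>1$. This contradicts Lemma \ref{test}.
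\end{proof}

When $N-p<1$, estimate \eqref{morrey} suggests that the density concentrates on a set of dimension less than one, which a typical sphere avoids. The next lemma makes this precise.

\begin{lemma}\label{sphere}
If $p<N<p+1$ and $n>N$, then \eqref{mfg} has no nontrivial solution.
\end{lemma}
\begin{proof}
Otherwise, by Lemma \ref{rho}, there is a nontrivial solution with $m$ bounded. Let $\rho$ be its length scale and set $\mathcal E(r):=\int_{B_r}m^{1+\alpha}$.

Fix $r\ge\rho(0)$ and let $\bar u$ be the mean of $u$ over $B_r$. The function $\psi:=x\cdot\nabla u+(p-2)(u-\bar u)$ satisfies $\Delta\psi-b\cdot\nabla\psi=x\cdot\nabla f+pf$. This gives the Pohozaev identity
\begin{equation}\label{poho}
\dv\Big(m\nabla\psi-\psi mj-\frac\alpha{1+\alpha}m^{1+\alpha}x\Big)=p\Big(1-\frac Nn\Big)m^{1+\alpha}.
\end{equation}
Let $x\in\partial B_r$, and note that $\rho(x)\le2r$. The mean of $|\nabla u|$ over any ball centered at $x$ is at most $C\rho(x)^{1-p}$. This follows from Lemma \ref{rho}(i) for radii below $\rho(x)$, and from \eqref{morrey} for larger radii. Hence
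\[
|u(x)-\bar u|\le C\int_{B_r}\frac{|\nabla u(z)|}{|x-z|^{N-1}}\,dz\le Cr\rho(x)^{1-p}.
\]
On $\partial B_r$ we thus have $|\psi|\le Cr\rho^{1-p}$, $|\nabla\psi|\le Cr\rho^{-p}$, $m\le C\rho^{p-n}$ and $|j|\le C/\rho$. Integrating \eqref{poho} yields $\mathcal E(r)\le Cr\int_{\partial B_r}\rho^{-n}$.

Fix $s\in(N,n)$. Since $\rho$ is Lipschitz, integration over a spherical cap around a minimum point gives $(\min_{\partial B_r}\rho)^{N-1-s}\le C\int_{\partial B_r}\rho^{-s}$. Therefore
\begin{equation}\label{s1}
\mathcal E(r)^{\tau_1}\le Cr^{\tau_1}\int_{\partial B_r}\rho^{-s},\qquad\tau_1:=\frac{s+1-N}{n+1-N}.
\end{equation}
By Lemma \ref{rho}(ii), there is $C_0>1$ such that for $R\ge\rho(0)$ and $x\in B_R$,
\[
\rho(x)^{-s}\le C\int_{B_{C_0R}}\frac{f(z)^{s/p}\rho(z)^{s-N}}{(\rho(z)+|x-z|)^s}\,dz .
\]
Indeed, the ball $B_{\rho(\hat x)/2}(\hat x)$ alone gives this lower bound for the integral. We integrate in $x$, using $s>N$, and then apply H\"older's inequality and \eqref{morrey}. Since $f^{n/p}=m^{1+\alpha}$, this gives
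\begin{equation}\label{s2}
\int_{B_R}\rho^{-s}\le C\int_{B_{C_0R}}f^{s/p}\le C\mathcal E(C_0R)^{\tau_2}R^{(N-p)(1-\tau_2)},\qquad\tau_2:=\frac{s-p}{n-p}.
\end{equation}
Averaging \eqref{s1} over $r\in(R,2R)$ and using \eqref{s2}, we get
\[
\mathcal E(R)^{\tau_1}\le CR^{-\tau_3}\mathcal E(2C_0R)^{\tau_2},\qquad
\tau_3:=\frac{(n-s)(n-N)(p+1-N)}{(n-p)(n+1-N)}>0 .
\]
Here $\tau_1>\tau_2$ because $N<p+1$. Since $0<\mathcal E(R)\le CR^N$, there are $R_i\to\infty$ with $\mathcal E(2C_0R_i)\le(2C_0)^{N+1}\mathcal E(R_i)$. Then $\mathcal E(R_i)\to0$, a contradiction.
\end{proof}

We are now ready to prove the Liouville theorems.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\alpha<\alpha_S$. The case $p\ge N$ was settled in Section \ref{sec2}, and Lemma \ref{sphere} covers $p<N<p+1$. It remains to consider $N\in\{3,4\}$ and $\frac32\le p\le N-1$. If $n\le\max\{2p,p+\gamma\}$, then $(p,n)$ is admissible and Lemma \ref{exact} applies. Otherwise $\alpha<1$ and $n>p+\gamma\ge N+p+\gamma-4$, so Lemma \ref{small} applies.

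Let $\alpha\ge\alpha_S$, that is, $p(1+\alpha)\ge\frac{Np}{N-p}$. Then the equation $-p^{p-1}\Delta_pv=v^{p(1+\alpha)-1}$ has a positive radial solution $v\in C^1(\R^N)$; see \cite{NS,SZ}. As in \cite{C15}, put $m=v^p$ and define the radial function $u$ by $\nabla u=-(p/v)^{p-1}|\nabla v|^{p-2}\nabla v$. Then $j=0$ and $\Delta u=H+m^\alpha$. A radial function with continuous Laplacian is $C^2$, so $(u,m)$ solves \eqref{mfg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume $p<N$. We have $\frac43\le p\le3$, and \eqref{range} says that $n>N+p+\gamma-4$. If $\alpha\le1$, we use Lemma \ref{small}. If $\alpha>1$, then $3\le N<n<2p\le6$. So $(p,n)$ is admissible, and we use Lemma \ref{exact}.
\end{proof}

\section{Classification of Entire Solutions with $\alpha=\alpha_S$}\label{sec4}
In the critical case, $G$ no longer dominates a power of $P$. We therefore need a separate growth estimate for $P$.

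\begin{proof}[Proof of Theorem \ref{thm3}]
Here $n=N$ and $(p,N)$ is admissible. Let $G$, $Q$ and $q$ be as in Lemma \ref{exact}, and fix a large number $K$. By \eqref{Xbound} and the Cauchy-Schwarz inequality,
\begin{equation}\label{c1}
\int\zeta^{K+2}G\le CR^{-2}\int\zeta^KP^q .
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_{B_R}P^q=o(R^2)\quad\text{as }R\to\infty .
\end{equation}
Note that $N-pq=2-\ell$. If $q\le1$, then \eqref{claim} follows from \eqref{morrey} and H\"older's inequality. So let $q>1$.

For $0<\eta<1/\alpha$ and $t\ge0$, \eqref{i2} and \eqref{Xbound} give
\[
\dv\big(\max\{P,t\}^\eta\nabla u\big)\ge(1-\eta\alpha)P^{\eta+1}-C\mathbf 1_{\{P>t\}}P^\eta\sqrt Q .
\]
We test this with $\zeta^K$ and use $|\nabla u|\le CP^{1-1/p}$, Young's inequality and \eqref{morrey}. The result is
\begin{equation}\label{c2}
\int\zeta^KP^{\eta+1}\le C\int_{\{P>t\}}\zeta^KP^\eta\sqrt Q+CR^{N-p(\eta+1)}+Ct^\eta R^{N-p}.
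\end{equation}

\emph{Case 1: $N<3p-2$, that is, $\ell<2$.} Then $pq<N$, so we may take $\eta=q-1$ and $t=0$. We first check that $q\ge2/p$. This is clear if $p\ge2$. If $p<2$, then $N\ne2$, since $N=2$ would give $pq=\ell\le1$. So $N\ge3$, $\ell>1$ and $pq=N+\ell-2>2$.

Applying Young's inequality twice, we get for any $\varepsilon>0$
\begin{align*}
\zeta^KP^{q-1}\sqrt Q&\le\varepsilon R^2\zeta^{K+2}G+C_\varepsilon R^{-2}\zeta^{K-2}P^{q-2/p}\\
&\le\varepsilon R^2\zeta^{K+2}G+\varepsilon\zeta^KP^q+C_\varepsilon R^{-pq}.
\end{align*}
For small $\varepsilon$, \eqref{c1} and \eqref{c2} yield $\int\zeta^KP^q\le CR^{2-\ell}$. This proves \eqref{claim}.

\emph{Case 2: $\ell\ge2$.} We first show that $\inf\rho>0$. If $m$ is bounded, this follows from Lemma \ref{rho}(ii). Suppose $m\in L^{1+\alpha}$ and $\rho(x_i)\to0$. Then the balls $B_{\rho(\hat x_i)/2}(\hat x_i)$ have radii tending to zero, while $\int m^{1+\alpha}\ge c$ on each of them, which is impossible. Thus $P$ is bounded by Lemma \ref{rho}(i).

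Let $Z(R):=\int_{B_R}P^{\eta+1}$. Since $\eta+1<N/p\le q$, we have $\int_{B_R}P^q\le CZ(R)$. Since $\eta<\ell$, on $\{P>t\}$ we have $P^\eta\sqrt Q\le\varepsilon P^{\eta+1}+C_\varepsilon t^{\eta-\ell}G$. So \eqref{c2}, together with \eqref{c1} at radius $2R$, implies
\[
Z(R)\le C_1t^{\eta-\ell}R^{-2}Z(4R)+CR^{N-p(\eta+1)}+Ct^\eta R^{N-p}.
\]
Choose $t$ so that $C_1t^{\eta-\ell}R^{-2}=4^{-N-1}$. As $\eta\nearrow1/\alpha=\ell/\gamma$, the powers of $R$ in the last two terms tend to $0$ and $N-3p+2$. Our assumptions imply $N<3p$. Hence we can fix $\eta$ and $\tau\in(0,2)$ such that
\[
Z(R)\le4^{-N-1}Z(4R)+CR^\tau\qquad\text{for }R\ge1 .
\]
Iterating and using $Z(R)\le CR^N$, we obtain $Z(R)\le CR^\tau$. This proves \eqref{claim} in Case 2.

By \eqref{c1} and \eqref{claim}, $G=0$. Then \eqref{Qlow} gives $E=0$, $w=0$ and $S^\circ=0$ a.e. This means that
\[
\nabla\log m=-b,\qquad D^2u=\kappa P\,\mathrm{Id}-\alpha H\,e\otimes e .
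\]
Consequently the $C^1$ field $Y:=m^{-\theta}\nabla u$ satisfies $DY=\kappa Pm^{-\theta}\,\mathrm{Id}$ everywhere. Each component $Y_i$ depends only on $x_i$, and the derivatives $Y_i'(x_i)$ all agree. As $N\ge2$, it follows that $Y=a(x-x_0)$, where $a=\kappa Pm^{-\theta}>0$ is constant.

Finally, $\nabla m^{-\kappa}=\kappa m^{-\kappa}b=\kappa|Y|^{\gamma-2}Y$. At $x_0$ we have $H=0$, and hence $a=m(x_0)^\kappa/N$. Integration gives \eqref{bubble}.
\end{proof}

\section{Universal Estimates for Equilibria}\label{sec5}
\begin{proof}[Proof of Theorem \ref{thm4}]
Let $W:=(H+f)^{1/p}$. It suffices to show that $rW(x)\le C$ whenever $\overline{B_r(x)}\subset\Omega$ and $|V-\lambda|\le r^{-p}$ in $B_r(x)$. Suppose instead that $r_iW_i(x_i)\to\infty$ for a sequence of such solutions and balls.

Let $z_i$ maximize $(r_i-|z-x_i|)W_i(z)$ over $\overline{B_{r_i}(x_i)}$, and put $d_i=r_i-|z_i-x_i|$. Then $d_iW_i(z_i)\to\infty$, and $W_i\le2W_i(z_i)$ in $B_{d_i/2}(z_i)$. Rescale by \eqref{scale} around $z_i$ with $r=1/W_i(z_i)$. The rescaled functions $V_i-\lambda_i$ are bounded by $(r_iW_i(z_i))^{-p}\to0$. By compactness we obtain a solution of \eqref{mfg} with $(H+f)(0)=1$. It is nontrivial by Lemma \ref{lions}, which contradicts Theorem \ref{thm1} or Theorem \ref{thm2}.
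\end{proof}

\section{Conclusions}
We have shown that the Sobolev exponent is the exact threshold for entire solutions of the focusing Mean-field Games system when $N\le4$ and $\gamma\le3$, and when $N<\gamma'+1$. We have also classified critical solutions in low dimensions and derived pointwise bounds for arbitrary equilibria.

Several questions remain open. We have not reached the sharp exponent for all $N$ and $\gamma$. In high dimensions Theorem \ref{thm2} leaves a gap of order $N^{-2}$ below $\alpha_S$ for $\gamma\ne2$, and it covers only $\frac32\le\gamma\le4$. We do not know whether the extra assumption on $m$ in Theorem \ref{thm3} can be removed when $N\ge3\gamma'-2$. Finally, it would be interesting to find an analogue of \eqref{key} for the two-population system of \cite{KWZ}, in which each population carries its own current.

\appendix
\section{Analysis of the Auxiliary ODE}\label{app}
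\begin{proof}[Proof of Proposition \ref{prop}]
Put $\nu:=4/(\gamma p)$. Call a function $\varphi$ on $(0,\infty)$ \emph{good} if, with $\varphi$ in place of $\Phi$ in \eqref{ABC}, we have $\mathcal C>0$ and $\mathcal B^2\le\vartheta\nu\mathcal A\mathcal C$ for some $\vartheta<1$. Both $\mathcal B$ and $\mathcal C$ are affine in $\varphi$. Hence a function lying between the minimum and the maximum of finitely many good functions is good. In terms of $\Xi:=\gamma y-\varphi$,
\[
\mathcal B=2\ell y-M\Xi,\qquad\mathcal C=\gamma y^2+(T-y)\Xi .
\]
We also note that $\nu\gamma L=4\ell^2+4\ell/\gamma$ and $\nu T=4/\gamma^2$.

The function $h:=y^{(2-p)/\gamma}(1+y)^T$ solves the homogeneous part of \eqref{ode}. For a solution $\Phi$ and any $C^1$ function $\varphi$,
\begin{equation}\label{comp}
\Big(\frac{\Phi-\varphi}h\Big)'=\frac{\mathcal N[\varphi]}{\gamma y(1+y)h},\qquad
\mathcal N[\varphi]:=(2y+2-p)\varphi+\Lambda y-\gamma y(1+y)\varphi' .
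\end{equation}
In particular $\Phi/h$ is increasing. Since $(2-p)/\gamma<1$, there is a positive solution $\Phi_0$ with $\Phi_0/h\to0$ as $y\to0$. We now trap a solution between good functions.

\emph{Case (A1).} Here $\ell\le\gamma\le2$ and $T\ge1$. Take $\Phi=\Phi_0$ and set
\[
\Gamma:=\frac\Lambda{p+\gamma-2}=\gamma\,\frac{p^2-4p+n+2}{p^2-2p+2}\in(0,\gamma],\qquad
A:=\frac{p-2}{p^2-p+2}\,\Gamma\le\frac\gamma7 .
\]
Then $\mathcal N[\Gamma y]=(2-\gamma)\Gamma y^2\ge0$ and $\mathcal N[\Gamma y+Ay^2]=-2(\gamma-1)Ay^3\le0$. By \eqref{comp},
\[
\Gamma y\le\Phi\le\Gamma y+Ay^2\le\gamma y+Ay^2 .
\]
We show that the two outer functions are good.

For $\varphi=\Gamma y$, put $\eta:=\gamma-\Gamma=\frac{\gamma T(\gamma-\ell)}{T^2+1}$. Then $\mathcal B=(2\ell-M\eta)y$ and $\mathcal C=y(\Gamma y+T\eta)>0$, so that $\mathcal A\mathcal C\ge(L\Gamma+nT\eta)y^2$. Therefore
\[
\frac{\nu\mathcal A\mathcal C-\mathcal B^2}{y^2}\ge\frac{4\ell}\gamma+\eta\big(\nu nT-\nu L+4\ell M-M^2\eta\big).
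\]
On one hand,
\[
\nu nT-\nu L+4\ell M=\frac{4T^2}p(1+\gamma\ell+\ell^2)+\frac{4\ell(T-1)}{\gamma^2}.
\]
On the other hand, $p^3\le4T(T^2+1)$ and $2-1/\gamma\le\gamma$, so
\[
M^2\eta=\frac{Tp^2}{T^2+1}(\ell+1)^2\Big(1-\frac\ell\gamma\Big)\le\frac{4T^2}p(1+\gamma\ell+\ell^2).
\]
Hence $\nu\mathcal A\mathcal C-\mathcal B^2\ge4\ell y^2/\gamma$, and $\Gamma y$ is good.

For $\varphi=\gamma y+Ay^2$ we have $\mathcal B=y(2\ell+MAy)$ and $\mathcal C=y^2(\gamma-TA+Ay)$. By the Cauchy-Schwarz inequality, $\varphi$ is good provided that
\begin{equation}\label{two}
\nu L(\gamma-TA)>4\ell^2\qquad\text{and}\qquad\nu n>M^2A .
\end{equation}
The first condition is equivalent to $A(M+\ell)<\gamma$. It holds because $A=0$ if $p=2$, while $M+\ell\le5+\gamma<7$ if $p>2$. For the second, $n\le6$ gives $4n/M^2\ge\frac{24}{25}$. So it suffices to show that
\[
\gamma pA=\Big(1-\frac1{T^2}\Big)\cdot\frac{p^2}{p^2-p+2}\cdot\frac\Gamma\gamma<\frac{24}{25}.
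\]
If $p\le\frac72$, the first factor is at most $\frac{21}{25}$, the second is less than $\frac87$, and the third is at most $1$. If $\frac72<p<6$, the first factor is less than $\frac{24}{25}$. The product of the other two is then at most $1$, since
\[
(p^2-p+2)(p^2-2p+2)-p^2(p^2-4p+8)=(p+2)(p^2-4p+2)>0 .
\]
Thus \eqref{two} holds, and $\Phi$ is good.

\emph{Case (A2).} Here $2<\gamma\le3$ and $\gamma-2\le\ell\le\gamma(\gamma-1)\le6$. The function $\varphi=0$ has $\mathcal C=py$ and $\mathcal B=-(p-(2-p)\ell)y$. Since $-\frac32\le p-(2-p)\ell\le4-\gamma$, we get $\gamma(p-(2-p)\ell)^2<8\le4n$. As $\nu\mathcal A\mathcal C\ge4ny^2/\gamma$, the function $0$ is good.

For $\varphi=\gamma y-\xi_0$ with a constant $\xi_0\ge0$, we compute
\[
\nu L\,\mathcal C-\mathcal B^2=\frac{4\ell}\gamma y^2+(4\ell M-\nu L)\xi_0y+\xi_0\Big(\frac{4L}{\gamma^2}-M^2\xi_0\Big).
\]
Here $\nu L=\frac{4\ell}\gamma(\ell+\frac1\gamma)\le4\ell M$, and $\mathcal A\ge L$. Hence $\gamma y-\xi_0$ is good whenever
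\begin{equation}\label{xi}
0\le\xi_0<\frac{4L}{\gamma^2M^2}=\frac{4\ell(\ell+1/\gamma)}{p(\ell+1)^2}.
\end{equation}

We have $\mathcal N[\gamma y]=\gamma(\gamma-2)y(y_1-y)$, where $y_1:=\frac{\ell-\gamma}{\gamma-2}\le\gamma\le3$. If $y_1\le0$, then \eqref{comp} gives $0<\Phi_0\le\gamma y$, and we take $\Phi=\Phi_0$. If $y_1>0$, we take the solution with $\Phi(y_1)=\gamma y_1$. It is positive for $y\ge y_1$, and for all $y>0$
\[
\gamma y-\Phi(y)=(\gamma-2)\int_y^{y_1}\frac{h(y)}{h(s)}\,\frac{y_1-s}{1+s}\,ds\ge0 .
\]
For $y\le s$ we have $h(y)/h(s)\le\big(\frac{1+y}{1+s}\big)^{1/2}$, because $T\ge\frac12$. So for $y\le y_1$,
\[
\gamma y-\Phi(y)\le2(\gamma-2)\big(\sqrt{1+y_1}-\sqrt{1+y}\big)^2\le\frac23(\gamma-2)y_1=\frac23(\ell-\gamma)\le\frac\ell3,
\]
where we used $y_1\le3$ and $\ell\le2\gamma$. Thus $\min\{0,\gamma y-\ell/3\}\le\Phi\le\gamma y$ on $(0,\infty)$.

It remains to check \eqref{xi} for $\xi_0=\ell/3$. From $y_1\le3$ we get $\gamma\ge\frac{\ell+6}4$, and so $p\le\frac{\ell+6}{\ell+2}\le\frac{12}{\ell+2}$. Since $\ell>1$,
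\[
\frac{4\ell(\ell+1/\gamma)}{p(\ell+1)^2}\ge\frac\ell3\cdot\frac{(\ell+2)(\ell+1/3)}{(\ell+1)^2}>\frac\ell3 .
\]
Hence $\Phi$ is good. This proves (i) in both cases.

The increasing function $\Phi/h$ is positive somewhere, and its derivative is integrable at infinity. So it has a limit $c_\infty\in(0,\infty)$. Integrating \eqref{comp} with $\varphi=0$ from $|\xi|^{-\gamma}$ to $\infty$, we find
\[
|\xi|^2\Phi(|\xi|^{-\gamma})=(1+|\xi|^\gamma)^T\Big(c_\infty-\Lambda\int_0^{|\xi|}\frac{r\,dr}{(1+r^\gamma)^p}\Big),
\]
which proves (iii).

Since $\mathcal C>0$, it suffices to check (ii) near $0$ and $\infty$. As $y\to\infty$, we have $\Phi\sim c_\infty y^{2/\gamma}$ and $\mathcal C\sim c_\infty y^{1+2/\gamma}$. Near $y=0$, the function $\Xi=\gamma y-\Phi$ is bounded and $\Xi\ge-Ay^2$, where we set $A=0$ in Case (A2). Since $TA<\gamma$, it follows that $\mathcal C\ge c(y^2+|\Xi|)\ge c'(y^2+\Phi^2)$ for small $y$. This proves (ii).
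\end{proof}

\end{document}
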